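# A short proof that finitely many eigenvalues can be prescribed on a compact quantum graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valeev proved that, on any compact metric graph with fixed vertex conditions, every strictly increasing finite sequence is the beginning of the spectrum of some Schrödinger operator. It follows that the optimization inverse spectral problem always has a solution. His proof passes through an infinite-barrier limit. We give a one-page proof that takes no limit. It uses wells of the form $\psi''/(\psi+\varepsilon)$, where $\psi$ is a bump function. For these wells, one integration by parts and the Cauchy–Schwarz inequality give explicit two-sided eigenvalue bounds.

## 1. The theorem, earlier work, and what is new

Let $\Gamma$ be a finite connected compact metric graph with at least one edge. Loops and multiple edges are allowed. Fix a set $D$ of vertices of degree one, and real numbers $\alpha_v$ for the vertices $v\notin D$. Let $\mathcal Q$ be the space of continuous functions on $\Gamma$ that are $H^1$ on each edge and vanish on $D$. For real $q\in L^2(\Gamma)$, the form

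$$
a_q[u]=\int_\Gamma\big(|u'|^2+q|u|^2\big)+\sum_{v\notin D}\alpha_v|u(v)|^2,\qquad u\in\mathcal Q,
$$

defines the operator $-u''+qu$, with Dirichlet conditions on $D$ and $\delta$-conditions at the other vertices. Its eigenvalues, counted with multiplicity, are $\lambda_1(q)\le\lambda_2(q)\le\cdots$. Write $F(q)=(\lambda_1(q),\dots,\lambda_m(q))$, and let $\|\cdot\|$ denote the $L^2$ norm.

**Theorem 1.** *Let $\Lambda=(\lambda_1^*,\dots,\lambda_m^*)$ with $\lambda_1^*<\dots<\lambda_m^*$.*

*(a) For every $M>\lambda_m^*$ there is a real $q\in L^\infty(\Gamma)$ with $F(q)=\Lambda$ and $\lambda_{m+1}(q)\ge M$.*

*(b) For every real $q_0\in L^2(\Gamma)$, the functional $J(q)=\frac12\|q-q_0\|^2$ attains its minimum on $\{q\in L^2(\Gamma;\mathbb R):F(q)=\Lambda\}$.*

This is the main theorem of Valeev [V1, Theorem 3.1 with Proposition 2.3], where the gap in (a) is stated as $\lambda_{m+1}(q)>\lambda_m(q)$. In particular, almost every nondecreasing $m$-tuple is realized, since the tuples that are not strictly increasing lie in $m-1$ hyperplanes. The substance is in (a). Part (b) then follows by the direct method.

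### Earlier work

On an interval, (a) belongs to classical inverse spectral theory [PT], and the minimization problem is treated in [IV, V2].

The usual way to prescribe finitely many eigenvalues goes back to Colin de Verdière [CdV]. One lets the operator degenerate to a solvable model, proves spectral convergence uniformly in the parameters, and removes the error by a topological argument. Versions of this scheme appear in [HKP] for Neumann Laplacians and in [BKh] for point interactions on an interval.

The only proof of (a) for general graphs that I know is the one in [V1], which follows this scheme. It separates $m$ square wells by a barrier of height $B$ and then proceeds as follows.

1. It computes the spectrum of the decoupled Dirichlet operator.
2. It bounds the eigenfunctions uniformly in $B$.
3. It proves spectral convergence as $B\to\infty$, using weak compactness, the Arzelà–Ascoli theorem, identification of the limiting form domain, and lower semicontinuity.
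4. It makes this convergence uniform in the depths of the wells.
5. It applies Brouwer's theorem.

Steps 2 and 3 can be shortened by quoting monotone convergence of forms and upgrading to norm resolvent convergence, as is done for a related limit in [BKh, §2.3]. That moves the work into the quoted theorems.

### What is new

We choose different wells, and steps 1–4 are replaced by the directly verified inequality

$$
t_k\le\lambda_k(q_t)\le t_k+\delta
$$

for an explicit family of potentials $q_t$. The proof of (a) is all in Section 2. It uses no limit operator, no convergence argument and no eigenfunctions, and it solves no differential equation.

The ingredients are classical: Jacobi's ground-state substitution, a Hardy-type inequality, and Dirichlet–Neumann bracketing. The new point is to use a well for which all the required estimates are immediate. The final fixed-point step is the one in [V1].

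Section 3 proves (b) by the standard argument. Sections 4 and 5 are not needed for Theorem 1. They show that:

- the potential in (a) can be taken smooth;
- Brouwer's theorem can be replaced by a geometrically convergent iteration;
- Valeev's formula for minimizers on trees has a shorter proof, which works on every graph with a vertex of degree one.

### Tools

Besides Brouwer's theorem, we use two textbook facts [BK, K]. The first is the inequality, for $u\in H^1(0,s)$ and $\eta>0$,

$$
\|u\|_\infty^2\le s^{-1}\|u\|^2+2\|u\|\,\|u'\|\le\eta\|u'\|^2+(s^{-1}+\eta^{-1})\|u\|^2. \tag{1}
$$

The second is the min–max principle

$$
\lambda_k(q)=\min_{\substack{E\subset\mathcal Q\\ \dim E=k}}\ \max_{0\ne u\in E}\frac{a_q[u]}{\|u\|^2}. \tag{2}
$$

It implies $|\lambda_k(q)-\lambda_k(p)|\le\|q-p\|_\infty$.

## 2. Proof of Theorem 1(a)

**Lemma 2 (one well).** *Let $r,\delta>0$. There are real $w,\psi\in C_c^\infty(-r,r)$ with $\|\psi\|=1$ such that the form $h[u]=\int_{-r}^r(|u'|^2+w|u|^2)$ on $H^1(-r,r)$ satisfies:*

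*(i) $h[u]\ge0$ for all $u$;*

*(ii) $h[u]\ge r^{-2}\|u\|^2$ if $u(0)=0$;*

*(iii) $h[\psi]\le\delta$.*

*Proof.* Take any even $\psi\in C_c^\infty(-r,r)$ that is nonincreasing on $[0,r]$ and has $\|\psi\|=1$. Then $\psi\ge0$. Put

$$
\varepsilon=\frac{\delta}{\int|\psi''|},\qquad f=\psi+\varepsilon,\qquad w=\frac{f''}{f}=\frac{\psi''}{\psi+\varepsilon}.
$$

Integrate the identity $|u'|^2+w|u|^2=f^2|(u/f)'|^2+\big(|u|^2f'/f\big)'$. Since $f'(\pm r)=0$, we get

$$
h[u]=\int_{-r}^r f^2\,|(u/f)'|^2. \tag{3}
$$

This proves (i).

Suppose $u(0)=0$ and $0\le x\le r$. Since $f$ is nonincreasing on $[0,r]$,

$$
|u(x)|\le f(x)\int_0^x|(u/f)'|\le\int_0^r f\,|(u/f)'|.
$$

By Cauchy–Schwarz, $\int_0^r|u|^2\le r^2\int_0^r f^2|(u/f)'|^2$. Adding the same inequality on $[-r,0]$ proves (ii).

Finally, $\psi/f=1-\varepsilon/f$. So by (3), $h$ takes the same value on $\psi$ as on the constant function $\varepsilon$. Hence $h[\psi]=\varepsilon^2\int w\le\varepsilon\int|\psi''|=\delta$. ∎

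**Proposition 3 ($m$ wells).** *Let $A<M$ and $\delta>0$. There is an affine map $t\mapsto q_t$ from $\mathbb R^m$ to $L^\infty(\Gamma;\mathbb R)$ such that, whenever $A\le t_1\le\dots\le t_m\le M$,*

$$
t_k\le\lambda_k(q_t)\le t_k+\delta\quad(1\le k\le m),\qquad \lambda_{m+1}(q_t)\ge M. \tag{4}
$$

*Proof.* Choose $r>0$ so small that $r^{-2}\ge M-A$ and that the interior of one edge contains $m$ disjoint intervals $I_j=[x_j-r,x_j+r]$. Let $w_j,\psi_j$ be the functions of Lemma 2, translated to $I_j$ and extended by zero.

Put $O=\Gamma\setminus\bigcup_jI_j$. For some $s>0$, every vertex is an endpoint of a segment of length $s$ in $O$. Set $\alpha=1+\sum_v|\alpha_v|$ and $B=M+\alpha(s^{-1}+\alpha)$. Then (1) with $\eta=1/\alpha$ gives

$$
\int_O\big(|u'|^2+B|u|^2\big)+\sum_{v\notin D}\alpha_v|u(v)|^2\ \ge\ M\int_O|u|^2,\qquad u\in\mathcal Q. \tag{5}
$$

Define

$$
q_t=t_j+w_j\ \text{ on }I_j,\qquad q_t=B\ \text{ on }O.
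$$

*Upper bound.* Let $k\le m$ and $u=\sum_{j\le k}c_j\psi_j$. The supports are disjoint and contain no vertex, so (iii) gives

$$
a_{q_t}[u]\le\sum_{j\le k}(t_j+\delta)|c_j|^2\le(t_k+\delta)\|u\|^2.
$$

By (2), $\lambda_k(q_t)\le t_k+\delta$.

*Lower bound.* Put $t_{m+1}=M$ and let $k\le m+1$. Every $k$-dimensional subspace of $\mathcal Q$ contains some $u\ne0$ that vanishes at $x_1,\dots,x_{k-1}$. Split $a_{q_t}[u]$ into the contributions of the pieces of $\Gamma$.

- An interval $I_j$ with $j<k$ contributes at least $(t_j+r^{-2})\int_{I_j}|u|^2$, by (ii).
- An interval $I_j$ with $j\ge k$ contributes at least $t_j\int_{I_j}|u|^2$, by (i).
- The set $O$, with the vertex terms, contributes at least $M\int_O|u|^2$, by (5).

In each case the coefficient is at least $t_k$. In the first case this is because $t_j+r^{-2}\ge M$. Hence $a_{q_t}[u]\ge t_k\|u\|^2$, and (2) gives $\lambda_k(q_t)\ge t_k$. ∎

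*Proof of Theorem 1(a).* Choose $\delta>0$ no larger than any of the gaps $\lambda_{k+1}^*-\lambda_k^*$, and apply Proposition 3 with $A=\lambda_1^*-\delta$. Every $t$ in the box

$$
K=\prod_{k=1}^m[\lambda_k^*-\delta,\lambda_k^*]
$$

satisfies $A\le t_1\le\dots\le t_m\le M$. By (4), the continuous map

$$
\Phi(t)=\Lambda-\big(F(q_t)-t\big)
$$

sends $K$ into $K$. By Brouwer's theorem it has a fixed point $t$. Then $F(q_t)=\Lambda$, and $\lambda_{m+1}(q_t)\ge M$ by (4). ∎

## 3. Proof of Theorem 1(b)

We first show that $q_n\rightharpoonup q$ in $L^2$ implies $F(q_n)\to F(q)$. The idea of using primitives for this is mentioned in [V1, Remark 2.2], where it is attributed to Savchuk and Shkalikov.

On an edge $[0,\ell]$, put $G_n(x)=\int_0^x(q_n-q)$. These functions are uniformly bounded and tend to zero pointwise, so $\|G_n\|\to0$. Integration by parts gives

$$
\Big|\int_0^\ell(q_n-q)|u|^2\Big|\le|G_n(\ell)|\,\|u\|_\infty^2+2\|G_n\|\,\|u\|_\infty\|u'\|.
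$$

By (1), there is a constant $c$ with $a_q[u]+c\|u\|^2\ge\frac12(\|u'\|^2+\|u\|_\infty^2)$ on $\mathcal Q$. Summing over the edges, we obtain numbers $\theta_n\to0$ such that

$$
|a_{q_n}[u]-a_q[u]|\le\theta_n\big(a_q[u]+c\|u\|^2\big),\qquad u\in\mathcal Q.
$$

Once $\theta_n<1$, (2) gives $|\lambda_k(q_n)-\lambda_k(q)|\le\theta_n(\lambda_k(q)+c)$, which tends to zero.

Thus $\{F=\Lambda\}$ is weakly sequentially closed. It is nonempty by (a). A minimizing sequence for $J$ on this set is bounded, so it has a weakly convergent subsequence. The limit belongs to the set, and it is a minimizer because the norm is weakly lower semicontinuous. ∎

## 4. Two refinements

### Smooth potentials

Take $\chi_j\in C_c^\infty(\operatorname{int}I_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $\operatorname{supp}\psi_j$. On $I_j$, add $(B-t_j)(1-\chi_j)$ to $q_t$. For $t_j\le M$ this term is nonnegative, and it vanishes on $\operatorname{supp}\psi_j$. So both bounds in Proposition 3 persist. The new family is

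$$
q_t=B+\sum_j\big(w_j+(t_j-B)\chi_j\big).
$$

Hence *the potential in Theorem 1(a) can be taken smooth, and constant outside any prescribed open subinterval of an edge.*

### Avoiding Brouwer's theorem

Choose $\rho>0$ and $A$ so that $A\le t_1\le\dots\le t_m\le M$ throughout the cube $C=\{|t-\Lambda|_\infty\le2\rho\}$. Apply Proposition 3 with $\delta=\rho/(4m)$, and define $K$ and $\Phi:K\to K$ as before. We show that $\Phi$ is a contraction.

For $0\le k\le m$ put

$$
E_k(t)=\sum_{j\le k}\big(\lambda_j(q_t)-t_j\big).
$$

Ky Fan's principle states that $\sum_{j\le k}\lambda_j(q)$ is the minimum of $\sum_{j\le k}a_q[u_j]$ over orthonormal $u_1,\dots,u_k\in\mathcal Q$. So $E_k$ is a minimum of affine functions of $t$, and is concave. By (4), $0\le E_k\le\rho/4$ on $C$.

Let $t,t'\in K$ with $d=|t-t'|_\infty>0$. The point $z=t+\rho(t-t')/d$ lies in $C$, and $t=(\rho t'+dz)/(\rho+d)$. Concavity and $E_k(z)\ge0$ give

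$$
E_k(t')-E_k(t)\le\frac{d}{\rho+d}\,E_k(t')\le\frac d4.
$$

By symmetry, $E_k$ is $\frac14$-Lipschitz on $K$. So $\Phi_k=\lambda_k^*-E_k+E_{k-1}$ is $\frac12$-Lipschitz. Therefore *the iteration $t\mapsto t+\Lambda-F(q_t)$, started at $\Lambda$, converges to the unique $t\in K$ with $F(q_t)=\Lambda$. The error after $n$ steps is at most $2^{-n}\delta$.*

## 5. The form of the minimizers

Valeev proves the following statement for trees [V1, Theorems 4.1–4.2]. We use his differential identities, which develop an idea from [IV]. Applying them on the whole graph at once removes the analysis of supports of eigenfunctions and allows cycles.

**Proposition 4.** *Suppose $\Gamma$ has a vertex $v$ of degree one, and let $q\in L^2(\Gamma;\mathbb R)$. Then real eigenfunctions $y_1,\dots,y_n$ with distinct eigenvalues $\mu_1,\dots,\mu_n$ have linearly independent squares.*

*Proof.* Suppose not, and take a nontrivial relation $S=\sum c_ky_k^2=0$ with the fewest nonzero coefficients. There are at least two of them, and we may assume $c_1\ne0$. Put $T=\sum c_k(y_k')^2$ and $U=\sum c_k\mu_ky_k^2$. On each edge, $y_k\in H^2$ and $y_k''=(q-\mu_k)y_k$. Hence, almost everywhere,

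$$
S''=2T+2qS-2U,\qquad T'=qS'-U'.
$$

Since $S=0$, we get $T=U$ and $T'=-U'$, so $U'=0$. The function $U$ is continuous on the connected graph $\Gamma$, so it is constant on $\Gamma$.

If $v\in D$, then $U(v)=0$. Otherwise $y_k'(v)^2=\alpha_v^2y_k(v)^2$, and $U(v)=T(v)=\alpha_v^2S(v)=0$. Thus $U=0$. But then $U-\mu_1S=0$ is a shorter nontrivial relation, a contradiction. ∎

Now let $q^*$ be a local minimizer of $J$ on $\{F=\Lambda\}$ with $\lambda_m(q^*)<\lambda_{m+1}(q^*)$. By perturbation theory for simple eigenvalues [K], each $\lambda_k$ with $k\le m$ is $C^1$ near $q^*$. Its gradient is $\varphi_k(q)^2$, where $\varphi_k(q)$ is a real normalized eigenfunction. If $\Gamma$ has a vertex of degree one, these gradients are independent by Proposition 4. The Lagrange multiplier rule then gives unique real numbers $b_k$ with

$$
q^*=q_0-\sum_{k=1}^m b_k\,\varphi_k(q^*)^2.
$$

This contains the formula for trees in [V1, Theorem 4.3].

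Without a vertex of degree one, independence can fail [V1, §5.1]. On an arbitrary graph, [V1, Theorem 6.1] gives a limiting formula instead. We recall Valeev's penalty argument for completeness and claim no novelty for it.

Take a closed ball about $q^*$ in which $q^*$ minimizes $J$ on $\{F=\Lambda\}$. By the weak continuity proved in Section 3, the functional

$$
P_n(q)=J(q)+\tfrac12\|q-q^*\|^2+\tfrac n2|F(q)-\Lambda|^2
$$

has a minimizer $q_n$ on this ball. Since $P_n(q_n)\le J(q^*)$, every weak subsequential limit of $(q_n)$ satisfies $F=\Lambda$. Hence $\liminf J(q_n)\ge J(q^*)$. The same inequality now forces $q_n\to q^*$ and $n|F(q_n)-\Lambda|^2\to0$. For large $n$ we therefore have $P_n'(q_n)=0$, that is,

$$
\sum_{k=1}^m n\big(\lambda_k(q_n)-\lambda_k^*\big)\varphi_k(q_n)^2=q_0+q^*-2q_n.
$$

The right side converges to $q_0-q^*$ in $L^2$, which is the limiting formula.
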